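# THE DIRICHLET PROBLEM FOR ELLIPTIC CONES WITHOUT POTENTIAL THEORY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson proved that the Dirichlet problem for $\mathcal P^+$-partially pluriharmonic functions has exactly one continuous solution on a bounded domain with strictly $\mathcal P^+$-convex boundary. We give a short proof directly from the definitions. The supremum of a plurisubharmonic function over a ball is the supremum of its averages against smooth probability densities on that ball. This yields a single inequality, from which we obtain uniqueness, the maximum principle, continuity of the Perron envelope, and its equality with the envelope of the $C^2$ subsolutions. The rest is calculus. Neither classical potential theory nor viscosity theory is used.

**TABLE OF CONTENTS**

1. Introduction.
2. Comparison for $\mathcal P^+$-Plurisubharmonic Functions.
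3. The Dirichlet Problem – Uniqueness.
4. The Dirichlet Problem – Existence.
5. Peak Functions for $\mathcal P^+$-Convex Boundaries.

Appendix A: Convex Sets in Place of Cones.

## 1. Introduction.

In [HL₁] Harvey and Lawson attached a pluripotential theory to each *elliptic cone*. This is a closed convex cone $\mathcal P^+\subset \operatorname{Sym}^2(\mathbf R^n)$ whose polar

$$\mathcal P_+=\{A:\ \langle A,B\rangle\equiv\operatorname{tr}AB\ge 0\ \text{ for all } B\in\mathcal P^+\}$$

has only positive definite forms in its relative interior. The plurisubharmonic functions of the theory satisfy $\operatorname{Hess}u\in\mathcal P^+$ in a weak sense, and the partially pluriharmonic ones satisfy $\operatorname{Hess}u\in\partial\mathcal P^+$. Examples include the homogeneous Monge–Ampère equations and their analogues in calibrated geometry.

The purpose of this note is to give a simpler proof of their solution of the Dirichlet problem [HL₁, Theorems 8.1 and 7.1]. The definitions are recalled in §§2, 3 and 5.

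**THEOREM 4.1. (Existence)** *Let $\Omega\subset\mathbf R^n$ be a bounded domain whose boundary is strictly $\mathcal P^+$-convex, and let $\varphi\in C(\partial\Omega)$. Let $u$ be the upper envelope of*

$$\operatorname{PSH}(\varphi)=\{v\in \operatorname{USC}(\overline\Omega):\ v|_\Omega\in \operatorname{PSH}(\Omega),\ \ v\le\varphi \text{ on }\partial\Omega\}.$$

*Then $u$ is continuous on $\overline\Omega$, partially pluriharmonic on $\Omega$, and equal to $\varphi$ on $\partial\Omega$.*

**THEOREM 3.1. (Uniqueness)** *Let $K\subset\mathbf R^n$ be compact. Two functions in $C(K)$ which are partially pluriharmonic on $\operatorname{Int}K$ and agree on $\partial K$ agree on $K$.*

Ordinarily one convolves a subsolution with a single symmetric kernel and shrinks the radius. We fix the radius and use *all* kernels, centered or not. Each convolution is a smooth subsolution, and together they recover the supremum over a ball. So a function $w$ which obeys comparison with $C^2$ subsolutions also obeys comparison with any upper envelope $u$ of weak subsolutions, and it does so in the two-point form

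$$u(y)\le w(x)+\epsilon\qquad\text{for } |x-y|<\delta .$$

This is Theorem 2.4. It requires no regularity of $u$ or $w$, not even measurability, and it is applied three times.

- When $w$ is a solution, it gives uniqueness.
- When $w$ is constant, it gives the maximum principle.
- When $w\le u$ is the envelope of the $C^2$ members of the Perron family, it shows at once that $u=w$ and that $u$ is continuous.

It remains only to study this last $w$, and that involves $C^2$ subsolutions alone.

The proof in [HL₁] goes through classical potential theory. It identifies distributional with classical subharmonic functions for a family of Laplacians. It then uses the theorem on regularized upper envelopes, decreasing smooth approximation, the Subaffine Theorem, solvability of the linear Dirichlet problem, a global plurisubharmonic defining function, and a separate argument for interior continuity. None of these steps occurs below, and neither does the mean value inequality.

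The later proofs in [HL₂], [HL₃] and [CHLP] also cover non-convex equations, which our method does not. They rest on the almost-everywhere second-order theory of semiconvex functions due to Alexandrov, Jensen and Slodkowski. For convex cones one can avoid that theory by combining convolution with Ishii's form of the Perron method ([I], [CIL, §4]). One must then still prove the viscosity inequalities for both semicontinuous regularizations of the envelope, as well as the equivalence of viscosity and distributional subsolutions (see [HL₄]). These steps are also absent here.

Several ideas are borrowed, although everything we use is proved.

- Off-center convolutions are averages of the translations used by Walsh [W]. Convolution is used for comparison in [HL₁], and suprema over balls are used for comparison, in a different way, in [AS].
- Deducing continuity from comparison is part of Ishii's method. Definition 2.2 is the inequality defining maximal plurisubharmonic functions [Sa], tested only on $C^2$ functions.
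- Envelopes of smooth or otherwise restricted subsolutions appear in [FV], [Wi] and [HL₅]. Gluing with a smoothed maximum belongs to Richberg's technique ([R], [D], [HLP]).
- The barrier argument is Bremermann's [B], and (4.4) is the familiar inequality between lower and upper Perron solutions.
- Lemma 3.2(b) condenses the Taylor argument of [HL₁, Lemmas 7.6 and A.2], and Proposition 5.2 is a one-point version of [HL₁, Lemma 12.5].

What appears to be new is the proof of two-point comparison by means of Lemma 2.3, and the resulting removal of potential theory from the problem.

**Conventions:**

1. Let $\mathcal P$ be the cone of non-negative forms. All we use of ellipticity is that $\{0\}\neq\mathcal P_+\subset\mathcal P$. By the bipolar theorem $\mathcal P^+$ is the polar of $\mathcal P_+$, and so $\mathcal P\subset\mathcal P^+$.

2. $X$ is an open subset of $\mathbf R^n$, not necessarily connected, and $d(x)=\operatorname{dist}(x,\mathbf R^n\setminus X)$. The ball $B_\delta(x)$ is open. USC denotes the upper semicontinuous functions with values in $[-\infty,\infty)$.

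## 2. Comparison for $\mathcal P^+$-Plurisubharmonic Functions.

This section contains the inequality on which both theorems depend.

**DEFINITION 2.1.** $\operatorname{PSH}(X)$ consists of the locally integrable functions $v:X\to[-\infty,\infty)$ such that

$$\langle \operatorname{Hess}v,A\rangle\ge0\quad\text{as a distribution, for every }A\in\mathcal P_+, \tag{2.1}$$

$$v(x)=\operatorname*{ess\,lim\,sup}_{y\to x}v(y)\quad\text{for every }x\in X. \tag{2.2}$$

This is the class of [HL₁, Definitions 4.1, 5.1 and 5.3], with (2.2) selecting the canonical representative. Continuous functions satisfy (2.2) automatically.

A $C^2$ function $h$ lies in $\operatorname{PSH}(X)$ exactly when $\operatorname{Hess}_xh\in\mathcal P^+$ for all $x$. We then call $h$ a *classical subsolution*. Adding a classical subsolution to $v$ preserves (2.1) and (2.2).

**DEFINITION 2.2.** A function $w:X\to\mathbf R$ is *dominant* if, for every compact $K\subset X$ and every classical subsolution $h$ defined near $K$,

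$$h\le w\ \text{ on }\partial K\qquad\Longrightarrow\qquad h\le w\ \text{ on }K .$$

Let $\mathcal D_\delta$ be the set of all $\eta\in C^\infty_{\rm cpt}(B_\delta(0))$ with $\eta\ge0$ and $\int\eta=1$. Put $v_\eta(x)=\int v(y)\,\eta(y-x)\,dy$.

**LEMMA 2.3.** *Let $v\in\operatorname{PSH}(X)$. On $\{d>\delta\}$, each $v_\eta$ with $\eta\in\mathcal D_\delta$ is a classical subsolution, and*

$$\sup_{\eta\in\mathcal D_\delta}v_\eta(x)=\sup_{B_\delta(x)}v. \tag{2.3}$$

**Proof.** The function $v_\eta$ is smooth, and $\langle\operatorname{Hess}_xv_\eta,A\rangle$ is the value of the distribution (2.1) on $\eta(\cdot-x)\ge0$. This proves the first claim.

In (2.3) the inequality $\le$ is clear. Conversely, if $v_\eta(x)\le c$ for all $\eta$, then $v\le c$ almost everywhere on $B_\delta(x)$. By (2.2), $v\le c$ everywhere on that ball. ∎

**THEOREM 2.4. (Two-Point Comparison)** *Let $X$ be bounded, let $u$ be the upper envelope of a non-empty family in $\operatorname{PSH}(X)$, and let $w$ be dominant on $X$. Assume that*

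$$\limsup_{x,y\to z}\ \bigl(u(y)-w(x)\bigr)\le0\qquad\text{for every }z\in\partial X. \tag{2.4}$$

*Then for each $\epsilon>0$ there is a $\delta>0$ such that*

$$u(y)\le w(x)+\epsilon\qquad\text{whenever }x,y\in X\text{ and }|x-y|<\delta. \tag{2.5}$$

*In particular, $u\le w$ on $X$.*

**Proof.** There is a $\delta>0$ such that (2.5) holds for all $x$ with $d(x)\le2\delta$. Otherwise, counterexamples for $\delta=1/j$ would accumulate at a point of $\partial X$ and violate (2.4).

The remaining points $x$ form the compact set $K=\{d\ge2\delta\}$, and $d=2\delta$ on $\partial K$. So for every $v$ in the family and every $\eta\in\mathcal D_\delta$,

$$v_\eta-\epsilon\le w\quad\text{on }\partial K .$$

Since $w$ is dominant, the same inequality holds on $K$. Take the supremum over $\eta$, using (2.3), and then over $v$. ∎

## 3. The Dirichlet Problem – Uniqueness.

We recall the notion of solution from [HL₁, Definitions A.1, 7.4 and 7.7]. A function $f\in\operatorname{USC}(X)$ is *subaffine* if $f\le a$ on $\partial K$ implies $f\le a$ on $K$, for all compact $K\subset X$ and all affine $a$. It is of *type $\widetilde{\mathcal P^+}$* if $A+f$ is locally subaffine for every quadratic form $A\in\mathcal P^+$. A function $u\in\operatorname{PSH}(X)$ is *partially pluriharmonic* if $-u$ is of type $\widetilde{\mathcal P^+}$.

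**THEOREM 3.1. (Uniqueness)** *Let $K\subset\mathbf R^n$ be compact. If $u_1,u_2\in C(K)$ are partially pluriharmonic on $\operatorname{Int}K$ and agree on $\partial K$, then they agree on $K$.*

To apply Theorem 2.4 we need to recognize dominant functions.

**LEMMA 3.2.**

(a) *Constants are dominant.*

(b) *A continuous function $w$ is dominant if and only if $-w$ is of type $\widetilde{\mathcal P^+}$.*

**Proof.** If $w$ is continuous and dominant, then taking $h=A-a$ in Definition 2.2 shows that $A-w$ is subaffine for each $A\in\mathcal P^+$.

Now suppose that $w$ is continuous and not dominant, and choose $K$ and $h$ violating Definition 2.2. For small $t>0$, the maximum $m$ of $h+t|x|^2-w$ on $K$ is attained at an interior point $x_0$.

If $w$ were constant, we would have $\operatorname{Hess}_{x_0}h+2tI\le0$. But this form pairs strictly positively with any non-zero element of $\mathcal P_+\subset\mathcal P$. This proves (a).

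In general, put $A=\frac12\operatorname{Hess}_{x_0}h\in\mathcal P^+$. By Taylor's formula there is an affine function $a$ with

$$h+t|x|^2-m=A-a+t|x-x_0|^2+o(|x-x_0|^2).$$

Hence $A-w-a$ vanishes at $x_0$ and is $\le-\frac t2|x-x_0|^2$ nearby. For every small $r>0$, the inequality $A-w\le a-\frac t2r^2$ therefore holds on $\partial B_r(x_0)$ and fails at the center. So $A-w$ is not locally subaffine, which completes (b). ∎

**Proof of Theorem 3.1.** Let $X=\operatorname{Int}K$. Since $\partial X\subset\partial K$, condition (2.4) holds with $u=u_1$ and $w=u_2$. By Lemma 3.2(b), $u_2$ is dominant, so Theorem 2.4 gives $u_1\le u_2$. Now interchange $u_1$ and $u_2$. ∎

Taking $w$ constant in Theorem 2.4 gives the following.

**COROLLARY 3.3. (Maximum Principle)** *Let $X$ be bounded, and let $v\in\operatorname{USC}(\overline X)$ with $v|_X\in\operatorname{PSH}(X)$. If $v\le c$ on $\partial X$ for a constant $c$, then $v\le c$ on $\overline X$.*

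## 4. The Dirichlet Problem – Existence.

The geometry of $\partial\Omega$ enters only through the following local fact, proved in §5.

(P) *For each $z\in\partial\Omega$ there are a closed ball $B$ centered at $z$ and a classical subsolution $p$ near $B$ such that $p(z)=0$ and $p<0$ at all other points of $B\cap\overline\Omega$.*

**THEOREM 4.1. (Existence)** *Let $\Omega\subset\mathbf R^n$ be a bounded domain whose boundary is strictly $\mathcal P^+$-convex, and let $\varphi\in C(\partial\Omega)$. Then the upper envelope $u$ of $\operatorname{PSH}(\varphi)$ is continuous on $\overline\Omega$, partially pluriharmonic on $\Omega$, and equal to $\varphi$ on $\partial\Omega$.*

We work with the subfamily

$$\mathcal S(\varphi)=\{v\in C(\overline\Omega):\ v\text{ is a classical subsolution on }\Omega,\ \ v\le\varphi\text{ on }\partial\Omega\}$$

and its upper envelope $w=w_\varphi$. As a supremum of continuous functions, $w$ is lower semicontinuous on $\overline\Omega$. The constant $\min\varphi$ belongs to $\mathcal S(\varphi)$, so with Corollary 3.3 we have

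$$\min\varphi\le w\le u\le\max\varphi. \tag{4.1}$$

Given $\epsilon>0$, choose a smooth convex function $\chi$ on $\mathbf R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\epsilon,\infty)$. Define the smoothed maximum $f\vee g=f+\chi(g-f)$. Then

$$\max\{f,\,g-\epsilon\}\le f\vee g\le\max\{f,g\}. \tag{4.2}$$

In particular, $f\vee g=f$ wherever $g\le f$. If $f$ and $g$ are classical subsolutions, then so is $f\vee g$. Indeed $0\le\chi'\le1$, $\chi''\ge0$, and

$$\operatorname{Hess}(f\vee g)=(1-\chi')\operatorname{Hess}f+\chi'\operatorname{Hess}g+\chi''\,\nabla(g-f)\otimes\nabla(g-f). \tag{4.3}$$

Thus $\mathcal S(\varphi)$ is closed under $\vee$.

**LEMMA 4.2.** *Let $g$ be continuous on a compact set $L\subset\overline\Omega$, with $g<w$ on $L$. Then $g<v$ on $L$ for some $v\in\mathcal S(\varphi)$.*

**Proof.** By compactness there are $v_1,\dots,v_N\in\mathcal S(\varphi)$ and $\epsilon>0$ with $\max_iv_i>g+\epsilon$ on $L$. Take $v=(\cdots(v_1\vee v_2)\vee\cdots)\vee v_N$. By (4.2), $v\ge\max_iv_i-\epsilon$. ∎

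**LEMMA 4.3.** *Let $h$ be a classical subsolution near a compact set $K\subset\mathbf R^n$. If $h\le w$ on $\overline\Omega\cap\partial K$ and $h\le\varphi$ on $K\cap\partial\Omega$, then $h\le w$ on $\overline\Omega\cap K$. In particular, $w$ is dominant on $\Omega$.*

**Proof.** Given $\epsilon>0$, Lemma 4.2 provides $v\in\mathcal S(\varphi)$ with $h-\epsilon<v$ on $\overline\Omega\cap\partial K$. Then $v\vee(h-\epsilon)=v$ near that set. So the function equal to $v\vee(h-\epsilon)$ on $\overline\Omega\cap K$ and to $v$ on $\overline\Omega\setminus K$ belongs to $\mathcal S(\varphi)$. By (4.2), $h-2\epsilon\le w$ on $\overline\Omega\cap K$. Let $\epsilon\to0$. ∎

**LEMMA 4.4.** *$w=\varphi$ on $\partial\Omega$.*

**Proof.** Fix $z\in\partial\Omega$ and $\epsilon>0$. With $B$ and $p$ as in (P), put $h=\varphi(z)-\epsilon+Cp$, where $C>0$.

Since $p\le0$ on $B\cap\overline\Omega$, we have $h\le\varphi$ at the points of $B\cap\partial\Omega$ where $\varphi>\varphi(z)-\epsilon$. The other points of $B\cap\partial\Omega$, together with $\overline\Omega\cap\partial B$, form a compact set on which $p<0$. For large $C$ we have $h\le\min\varphi$ on this set.

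By (4.1), Lemma 4.3 now applies with $K=B$ and gives $w(z)\ge\varphi(z)-\epsilon$. The inequality $w(z)\le\varphi(z)$ holds by definition. ∎

**Proof of Theorem 4.1.** If $v\in\operatorname{PSH}(\varphi)$ and $v'\in\mathcal S(-\varphi)$, then $v+v'\le0$ by Corollary 3.3. Hence

$$w_\varphi\le u\le-w_{-\varphi}\qquad\text{on }\overline\Omega. \tag{4.4}$$

The left side is lower semicontinuous and the right side is upper semicontinuous. By Lemma 4.4, both equal $\varphi$ on $\partial\Omega$. So $u$ and $w$ equal $\varphi$ on $\partial\Omega$ and are continuous at every boundary point.

In particular (2.4) holds on $X=\Omega$. Since $w$ is dominant, Theorem 2.4 gives, for each $\epsilon>0$, a $\delta>0$ with

$$u(y)\le w(x)+\epsilon\le u(x)+\epsilon\qquad\text{for }x,y\in\Omega,\ \ |x-y|<\delta .$$

Therefore $u=w$ and $u\in C(\overline\Omega)$.

Lemma 4.2, with $L=\overline\Omega$ and $g=u-\epsilon$, shows that $u$ is a uniform limit of members of $\mathcal S(\varphi)$. Condition (2.1) passes to uniform limits, so $u\in\operatorname{PSH}(\Omega)$. Finally, $u=w$ is dominant, so $-u$ is of type $\widetilde{\mathcal P^+}$ by Lemma 3.2(b). ∎

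**REMARK 4.5.** The proof works on any bounded open set satisfying (P). It also shows that the solution is a uniform limit on $\overline\Omega$ of classical subsolutions.

## 5. Peak Functions for $\mathcal P^+$-Convex Boundaries.

It remains to verify (P). Let $\rho$ be a defining function, so that $\Omega=\{\rho<0\}$ near $\partial\Omega$ and $\nabla\rho\ne0$ on $\partial\Omega$. It is enough that $\rho$ be of class $C^2$. A form $A$ is *tangential* at $z\in\partial\Omega$ if $A\nabla\rho(z)=0$.

**DEFINITION 5.1.** ([HL₁, Definition 12.1]) The boundary is *strictly $\mathcal P^+$-convex* if $\langle\operatorname{Hess}_z\rho,A\rangle>0$ whenever $z\in\partial\Omega$ and $A\in\mathcal P_+\setminus\{0\}$ is tangential at $z$.

**PROPOSITION 5.2.** *A strictly $\mathcal P^+$-convex boundary satisfies* (P).

**Proof.** Fix $z\in\partial\Omega$ and put $\nu=\nabla\rho(z)$. For $k=1,2,\dots$ let

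$$p_k=\rho+k\rho^2-\tfrac1k|x-z|^2 .$$

The set $\Sigma=\{A\in\mathcal P_+:\operatorname{tr}A=1\}$ is compact and generates $\mathcal P_+$. On $\Sigma$ the continuous functions

$$f_k(A)=\langle\operatorname{Hess}_zp_k,A\rangle=\langle\operatorname{Hess}_z\rho,A\rangle+2k\langle A\nu,\nu\rangle-\tfrac2k$$

increase with $k$. At each $A$ they are eventually positive. This is clear if $\langle A\nu,\nu\rangle>0$. Otherwise $A\nu=0$, because $A\ge0$, and then the first term is positive by hypothesis.

By compactness, some $f_k$ is positive on all of $\Sigma$. So $p=p_k$ is a classical subsolution near a small closed ball $B$ centered at $z$. Shrink $B$ so that $1+k\rho>0$ on it. Then $p\le-\frac1k|x-z|^2$ on $B\cap\overline\Omega$, and $p(z)=0$. ∎

## Appendix A. Convex Sets in Place of Cones.

The same argument proves the extension outlined in [HL₁, Appendix D]. Let $F$ be a non-empty, closed, convex, proper subset of $\operatorname{Sym}^2(\mathbf R^n)$ with $F+\mathcal P\subset F$. Its ray cone $\mathcal P^+=\{B:F+B\subset F\}$ satisfies Convention 1.

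To define the corresponding notions for $F$, replace (2.1) by the inequalities $\langle\operatorname{Hess}v,A\rangle\ge c$, one for each half-space $\{\langle\cdot,A\rangle\ge c\}$ containing $F$. In §3 use the quadratic forms whose Hessian lies in $F$.

**THEOREM A.1.** *Theorem 3.1 holds for $F$. So does Theorem 4.1, when $\partial\Omega$ is strictly convex for the ray cone $\mathcal P^+$.*

**Proof.** Theorem 2.4 and Lemmas 2.3, 3.2(b), 4.2 and 4.3 use only that the constraint set is closed, convex and stable under adding $\mathcal P$. They therefore hold for $F$, and uniqueness follows. For existence we need only a substitute for (4.4).

Let $q=\lambda|x|^2$, with $\lambda$ so large that $\operatorname{Hess}q\in F$ and $-\operatorname{Hess}q\notin F$. If $h$ is a classical $F$-subsolution, then $h+q$ has no local maximum. Hence $-q$ is $F$-dominant.

Write $u^F$ and $w^F$ for the two envelopes formed with $F$, and keep the notation $\mathcal S(\psi)$ and $w_\psi$ for the cone $\mathcal P^+$. If $v'\in\mathcal S(\varphi-q)$, then $q+v'\le w^F$. If $v$ is in the Perron family for $F$ and $v'\in\mathcal S(-\varphi-q)$, then $v+v'$ is $F$-plurisubharmonic, and Theorem 2.4 gives $v+v'\le-q$. Thus

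$$q+w_{\varphi-q}\le w^F\le u^F\le-q-w_{-\varphi-q}.$$

By Lemma 4.4 the outer terms equal $\varphi$ on $\partial\Omega$. The proof of Theorem 4.1 now continues unchanged. ∎
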